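\documentclass[aps,pre,reprint,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact transparent windows in harmonic chains with arbitrary mass disorder: Non-perturbative approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a suitable choice of springs removes Anderson localization from a harmonic chain over a whole frequency interval, whatever the masses are. For any masses bounded by $m_+$, for instance independent random masses of arbitrary contrast, we construct springs for which the inverse localization length is exactly zero at all frequencies below $cZ/m_+$. Here $Z$ is the acoustic impedance and $c>0$ is a universal constant. No stationary choice of springs extends such a window beyond $2Z/m_+$. For weak mass disorder, the transparent windows can contain any fraction of the modes smaller than one half. If the masses are independent and have a bounded probability density, one half cannot be exceeded at any disorder strength. The thermal conductivity of the chains that we construct is of the order of their length, however long they are, for both free and fixed boundary conditions.
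\end{abstract}

\maketitle

\section{Introduction}

Interference of waves scattered by disorder can stop their propagation \cite{A58}, and the effect is strongest in one dimension. In a harmonic chain with equal springs and independent random masses, the inverse localization length $\lambda$ is positive at every nonzero frequency \cite{MI70}. The thermal conductivity $\kappa$ of $N$ such masses then scales as $N^{1/2}$ for free boundary conditions and as $N^{-1/2}$ for fixed ones \cite{V79,AH11}.

Correlations can weaken localization. Joint mass and spring disorder gives transparent states in binary alloys \cite{Z19}. Long-range correlations can cancel the second-order term of $\lambda$ over an interval, both for electrons \cite{IK99,TI01} and for phonons \cite{HIT10}. The resulting mobility edges are only effective, since terms of higher order restore localization \cite{T02,L09}. Very long localization lengths have also been reported for stealthy hyperuniform media, whose power spectrum vanishes around the origin \cite{KST26,YVT26}.

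The closest work to ours is that of Herrera-Gonz\'alez and M\'endez-Berm\'udez \cite{HM23}. They computed $\lambda$ to second order for weak correlated mass and spring disorder, and used it to design transparent windows. These windows require a gap in the power spectrum of the masses, and they close when the chain is long enough. Cross-correlations only serve there to adjust the transmission. From the same formula, Herrera-Gonz\'alez recently concluded that the self-correlations alone fix the size scaling of $\kappa$ \cite{H26}.

Here the masses are prescribed and only the springs are chosen. We obtain windows in which $\lambda$ vanishes exactly, with no assumption on the strength or on the correlations of the mass disorder. We also prove upper bounds on the size of any such window. They match the construction up to a universal factor for arbitrary disorder, and asymptotically for weak disorder.

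Section \ref{model} introduces the chain. Section \ref{rot} shows how one adjustable parameter per step turns a perturbed map into a product of rotations. This is applied to the localization length in Sec.~\ref{loc}, and the upper bounds are derived in Sec.~\ref{max}. Section \ref{heat} deals with heat conduction and Sec.~\ref{con} concludes. A linear equation needed in Sec.~\ref{rot} is solved in the Appendix.

\section{The model}
\label{model}

The masses $m_{n-1}$ and $m_n$ of an infinite chain are joined by a spring of constant $k_n$. All sequences of masses and springs are bounded above and bounded away from zero. A mode of frequency $\omega$ has amplitudes $q_n$ and tensions $f_n$ obeying
\begin{equation}
m_n\omega^2q_n=f_n-f_{n+1},\qquad f_n=k_n(q_n-q_{n-1}).
\label{modes}
\end{equation}
Fix a reference impedance $Z>0$ and put $p_n=(f_n+f_{n+1})/(2Z\omega)$. The vector $(q_{n-1},p_{n-1})$ is mapped to $(q_n,p_n)$ by the unimodular matrix
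\begin{equation}
T_n=
\begin{pmatrix}1&0\\-\frac{\omega m_n}{2Z}&1\end{pmatrix}
\begin{pmatrix}1&\frac{\omega Z}{k_n}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\frac{\omega m_{n-1}}{2Z}&1\end{pmatrix}.
\label{T}
\end{equation}
With $\Pi_{n,n'}=T_n\cdots T_{n'+1}$, the inverse localization length is
\begin{equation}
L_{\rm loc}^{-1}=\lambda(\omega)=\lim_{N\to\infty}\frac1N\ln\|\Pi_{N,0}\|.
\end{equation}
An ordered chain of masses $M$ and springs $K$ has the dispersion relation
\begin{equation}
\omega=2\sqrt{K/M}\,\sin(\mu/2),\qquad 0\le\mu\le\pi.
\label{disp}
\end{equation}

For weak disorder around this chain, the result of Ref.~\cite{HM23} is
\begin{equation}
\lambda\simeq\frac{\tan^2(\mu/2)}{2}
\left[\widetilde\sigma_m^2W_1+\widetilde\sigma_k^2W_2+2\widetilde\Delta W_3\cos\mu\right].
\label{second}
\end{equation}
Here $\widetilde\sigma_m^2W_1$ and $\widetilde\sigma_k^2W_2$ are the power spectra, at wave number $2\mu$, of the relative fluctuations $\widetilde{\delta m}_n$ and $\widetilde{\delta k}_n$, and $\widetilde\Delta W_3$ is their cross-spectrum. By the Cauchy--Schwarz inequality the bracket is at least $\widetilde\sigma_m^2W_1\sin^2\mu$. This seems to exclude transparent windows for independent masses, which have $W_1=1$. However, Eq.~(\ref{second}) assumes that $\langle\widetilde{\delta m}_n\widetilde{\delta k}_{n-l}\rangle$ is even in $l$. We do not impose that restriction.

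Below, $C$ denotes positive constants that may change from line to line. They never depend on the site, on $N$, or on the small parameter $\varepsilon$.

\section{Reduction to rotations}
\label{rot}

Our tool is a Newton iteration with counterterms, of the kind used in Kolmogorov--Arnold--Moser theory \cite{M67,DS75}. In the present case the perturbation is an arbitrary sequence, and the same counterterms must work for a continuum of frequencies.

Define
\begin{equation*}
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\end{equation*}
and $\sigma_3={\rm diag}(1,-1)$. In the complex coordinates $(q-ip,q+ip)$, real unimodular matrices form the group $SU(1,1)$, and $R(\theta)={\rm diag}(e^{i\theta},e^{-i\theta})$. We write $X^{21}$ for the lower left entry of $X$ in these coordinates. In particular,
\begin{equation}
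[R(-\theta)\sigma_+R(\theta)]^{21}=\tfrac i2e^{2i\theta}.
\label{sp}
\end{equation}

Let $\mathcal E=-\mathcal E$ be a compact set of real numbers $t$, containing $0$, on which $z=e^{it}$ is one to one. Let $V=-V$ be a complex neighborhood of $\mathcal E$. We call a $2\times2$ matrix $A(t,x)$ admissible if it is bounded and holomorphic for $t\in V$ and $|x|<1/2$, unimodular, real for real arguments, and such that
\begin{equation}
A(0,x)=1,\qquad A(-t,x)=\sigma_3A(t,x)\sigma_3.
\label{sym}
\end{equation}
Fix an admissible $A$ with $A(t,0)=R(t/2)$. Put $G(t)=R(-t/2)\partial_xA(t,0)$, and assume that
\begin{equation}
G^{21}(t)=(z-1)h(t),
\label{nondeg}
\end{equation}
where $h(t)>0$ for real $t$ near $\mathcal E$.

\medskip\noindent
\textbf{Proposition.} \textit{There are $\varepsilon_0,C>0$, depending only on $\mathcal E$, $V$ and $A$, with the following property. Let $A_n$, $n\in\mathbb Z$, be admissible, with $\|A_n-A\|\le\varepsilon\le\varepsilon_0$ for $t\in V$, $|x|<1/2$. Then there are real numbers $x_n$, independent of $t$, and real matrices $B_n(t)$, with $|x_n|+\|B_n(t)-1\|\le C\varepsilon$, such that}
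\begin{equation}
B_{n+1}(t)^{-1}A_n(t,x_n)B_n(t)
\label{conj}
\end{equation}
\textit{is a rotation for every $n$ and every $t\in\mathcal E$.}
\medskip

It follows that every product of consecutive matrices $A_n(t,x_n)$ has norm at most $1+C\varepsilon$. The rest of this section proves the proposition, in the complex coordinates. For real arguments, the second condition in Eq.~(\ref{sym}) then reads $A(-t,x)=\overline{A(t,x)}$.

\textit{Norms.} For a periodic function $b(t)=\sum_j\hat b(j)z^j$, let
\begin{equation}
\|b\|_s=\sum_j|\hat b(j)|e^{s\sqrt{|j|}},\qquad 0<s\le2.
\end{equation}
This norm is submultiplicative. It extends to matrices by taking the largest row sum. For matrices that vanish at $t=0$ we use
\begin{equation*}
|X|_s=9\|X/(z-1)\|_s .
\end{equation*}
Since $\|z-1\|_s\le9$, we have $\|X\|_s\le|X|_s$, and $|\cdot|_s$ is also submultiplicative.

Let $\mathfrak g$ consist of the $su(1,1)$-valued periodic functions with $X(-t)=\overline{X(t)}$ and $|X|_s<\infty$. Let $\mathfrak G$ be the group of $SU(1,1)$-valued periodic functions with the same symmetry and $|B-1|_s<\infty$. The symmetry means that all Fourier coefficients are real. The exponential maps $\mathfrak g$ into $\mathfrak G$, and the logarithm maps a neighborhood of $1$ back into $\mathfrak g$. Both sets are preserved under conjugation by $\mathfrak G$ and by $D={\rm diag}(z,1)=e^{it/2}R(t/2)$.

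\textit{Periodic extension.} Shrink $V$ so that $z$ is one to one on its real points, $z\neq1$ on $V\setminus\{0\}$, and $\ln h$ is bounded and holomorphic. For small $\varepsilon$ and for $x$ in a fixed small disk, $\ln[R(-t/2)A_n]$ is holomorphic and vanishes at $t=0$. We write it as $xG+S_n$. The remainder $S_n$ is the sum of a term $O(\varepsilon)$ and a term $O(x^2)$, each holomorphic in $t$ and $x$ and zero at $t=0$.

Choose a real even cutoff $\zeta(t)$ of Gevrey order $3/2$, equal to $1$ on $\mathcal E$ and compactly supported in $V\cap\mathbb R$. If $b$ is bounded and holomorphic in $V$, the periodized product $\zeta b$ has Fourier coefficients bounded by $Ce^{-|j|^{2/3}/C}\sup|b|$. Hence $\|\zeta b\|_2\le C\sup|b|$.

Define $G_*\in\mathfrak g$ to have the diagonal part of $\zeta G$ and the lower left entry
\begin{equation*}
g=(z-1)e^{\zeta\ln h},
\end{equation*}
and put $F_n(x)=xG_*+\zeta S_n$. Then $F_n(x)\in\mathfrak g$ for real $x$, and $A_n=R(t/2)e^{F_n}$ on $\mathcal E$. Cauchy's estimates give, in the norm $|\cdot|_2$,
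\begin{equation}
F_n(0)=O(\varepsilon),\quad
e^{-F_n}\partial_xe^{F_n}=G_*+O(\varepsilon+|x|),
\label{cauchy}
\end{equation}
together with a uniform bound on $\partial_x^2e^{F_n}$.

\textit{Newton step.} Suppose that we have real $x_n$ and $B_n\in\mathfrak G$ with
\begin{equation}
B_{n+1}^{-1}De^{F_n(x_n)}B_n=\Lambda_ne^{P_n},\qquad\Lambda_n=De^{\Phi_n}.
\label{state}
\end{equation}
Here $\Phi_n={\rm diag}(i\varphi_n/2,-i\varphi_n/2)$ and $P_n$ belong to $\mathfrak g$, and $|P_n|_s\le\eta$ for all $n$. Suppose also that
\begin{equation}
\sup_n\left(|x_n|+|B_n-1|_s+|\Phi_n|_s\right)
\label{size}
\end{equation}
is below a small fixed constant.

Replace $x_n$ by $x_n-\xi_n$ and $B_n$ by $B_ne^{Y_n}$, with $\xi_n$ real and $Y_n\in\mathfrak g$ off-diagonal. Up to quadratic terms, the left side of Eq.~(\ref{state}) becomes
\begin{equation}
\Lambda_n\left[1+P_n-\xi_nQ_n+Y_n-\Lambda_n^{-1}Y_{n+1}\Lambda_n\right],
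\label{lin}
\end{equation}
where $Q_n=B_n^{-1}e^{-F_n}(\partial_xe^{F_n})B_n\in\mathfrak g$. Write $P_n^{21}=gb_n$, $Q_n^{21}=ga_n$ and $Y_n^{21}=gy_n$. The bracket is diagonal if
\begin{equation}
b_n=\xi_na_n+ze^{i\varphi_n}y_{n+1}-y_n.
\label{hom}
\end{equation}

We have $\|b_n\|_s\le C\eta$. By Eq.~(\ref{cauchy}) and the smallness of (\ref{size}), both $\|a_n-1\|_s$ and $\|\varphi_n\|_s$ are small. Under these conditions, and for $1\le s-d<s\le2$, the Appendix gives a solution of Eq.~(\ref{hom}) with the required reality properties and with
\begin{equation}
|\xi_n|\le C\eta,\qquad\|y_n\|_{s-d}\le Cd^{-8}\eta.
\label{est}
\end{equation}
Neither $C$ nor the required smallness depends on $s$ or $d$.

Let $\Delta_n$ be the diagonal part of $P_n-\xi_nQ_n$, so that $|\Delta_n|_s\le C\eta$. With its quadratic terms restored, the bracket in Eq.~(\ref{lin}) is an element of $\mathfrak G$. If $d^{-8}\eta$ is small, it equals $1+\Delta_n+O(d^{-16}\eta^2)$ in the norm $|\cdot|_{s-d}$. It can therefore be written as $e^{\Delta_n}e^{P_n'}$, with $P_n'\in\mathfrak g$ and
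\begin{equation}
|P_n'|_{s-d}\le Cd^{-16}\eta^2.
\end{equation}
This restores Eq.~(\ref{state}), with $\Phi_n+\Delta_n$ in place of $\Phi_n$.

\textit{Convergence.} Start from $x_n=0$, $B_n=1$, $\Phi_n=0$ and $P_n=F_n(0)$, so that $\eta_0=C\varepsilon$. At step $l=0,1,\dots$ take $s=1+2^{-l}$ and $d=2^{-l-1}$. Then $\eta_{l+1}\le C2^{16l}\eta_l^2$. For small $\varepsilon$, induction gives $\eta_l\le2^{-16l}\eta_0$.

Step $l$ increases (\ref{size}) by at most $C2^{-8l}\eta_0$. That quantity thus stays below $C\varepsilon$, which justifies every step. The iteration converges in $|\cdot|_1$, uniformly in $n$, to a solution of Eq.~(\ref{state}) with $P_n=0$. For $t\in\mathcal E$, the matrix (\ref{conj}) is then $R((t+\varphi_n)/2)$. This proves the proposition.

\section{The localization length}
\label{loc}

Consider first arbitrary masses $m_n\le m_+$. The small parameter will be the phase accumulated across one bond. Given a frequency $\omega_0$, set
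\begin{equation*}
\varepsilon=\frac{\omega_0m_+}{Z},\quad
t=\frac{2\omega}{\omega_0},\quad
w_n=\frac{\omega_0(m_{n-1}+m_n)}{2Z}\le\varepsilon.
\end{equation*}
Divide the bonds into consecutive blocks, each with $1\le\sum w_n\le1+\varepsilon$. Every block has its own parameter $x$, which fixes its springs through
\begin{equation}
\frac1{k_n}=(1+x)\frac{m_{n-1}+m_n}{2Z^2}.
\label{rule}
\end{equation}
For complex $|t|<3$ and $|x|<1/2$, Eq.~(\ref{T}) gives
\begin{equation*}
T_n=e^{tw_n\mathcal J_x/2}+O(w_n^2),\qquad
\mathcal J_x=\begin{pmatrix}0&1+x\\-1&0\end{pmatrix}.
\end{equation*}
In a block, $\sum w_n^2\le\varepsilon(1+\varepsilon)$. The transfer matrix of the block, which is admissible, therefore differs by at most $C\varepsilon$ from $A(t,x)=e^{t\mathcal J_x/2}$. The constant is universal.

For this $A$, Eq.~(\ref{sp}) yields
\begin{equation*}
G^{21}=\frac t2\int_0^1\frac i2e^{iut}\,du=\frac{z-1}{4}.
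\end{equation*}
The proposition thus applies to the sequence of blocks, with $\mathcal E=[-2,2]$ and $h=1/4$. It provides parameters $x=O(\varepsilon)$ for which any product over complete blocks has norm at most $1+C\varepsilon$. A product over part of a block is within $C\varepsilon$ of a rotation. We arrive at the main result.

\medskip\noindent
\textbf{Result 1.} \textit{There are universal constants $c,C>0$, with $Cc\le1/2$, such that the following holds. For any masses $m_n\le m_+$, any $Z>0$ and any $0<\omega_0\le cZ/m_+$, there are springs satisfying}
\begin{equation}
\begin{split}
\left|\frac{k_n(m_{n-1}+m_n)}{2Z^2}-1\right|&\le C\frac{\omega_0m_+}{Z},\\
\|\Pi_{n,n'}(\omega)\|&\le1+C\frac{\omega_0m_+}{Z}
\end{split}
\label{res1}
\end{equation}
\textit{for all $n>n'$ and all $0\le\omega\le\omega_0$. In particular, $\lambda(\omega)=0$ on $[0,\omega_0]$.}
\medskip

For weak disorder the windows can be placed more freely. Assume $|m_n/M-1|\le\varepsilon$, take $Z=\sqrt{MK}$, and define $\mu$ by Eq.~(\ref{disp}). Put
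\begin{equation*}
t=2\mu,\quad K/k_n=1+x_n,\quad\Gamma={\rm diag}\big(1,\cos(\mu/2)\big).
\end{equation*}
Near any compact subset of $|\mu|<\pi$, the matrices $A_n=\Gamma^{-1}T_n\Gamma$ are admissible. They lie within $C\varepsilon$ of the matrix $A$ obtained by setting all masses equal to $M$. Direct multiplication gives $A(t,0)=R(\mu)$ and
\begin{equation*}
G=2\tan(\mu/2)\,R(-\mu/2)\sigma_+R(\mu/2).
\end{equation*}
By Eq.~(\ref{sp}), condition (\ref{nondeg}) holds with $h=1/[4\cos^2(\mu/2)]$.

Let $\mathcal S\subset[0,\pi)$ be compact, and take $\mathcal E=\{0\}\cup\{\pm2\mu:\mu\in\mathcal S\}$. The function $e^{it}$ is one to one on $\mathcal E$ precisely when $\mathcal S$ and $\pi-\mathcal S$ are disjoint. The proposition then gives the following statement.

\medskip\noindent
\textbf{Result 2.} \textit{Let $\mathcal S\subset[0,\pi)$ be compact and disjoint from $\pi-\mathcal S$. There are $\varepsilon_0,C>0$, depending only on $\mathcal S$, such that any masses with $|m_n/M-1|\le\varepsilon\le\varepsilon_0$ admit springs satisfying}
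\begin{equation}
|k_n/K-1|\le C\varepsilon,\quad\|\Gamma^{-1}\Pi_{n,n'}\Gamma\|\le1+C\varepsilon
\label{res2}
\end{equation}
\textit{for all $n>n'$ and all $\mu\in\mathcal S$. In particular, $\lambda=0$ on $\mathcal S$.}
\medskip

For example, $\mathcal S=[0,\mu_0]$ is allowed for every $\mu_0<\pi/2$.

Both results hold for each individual sequence of masses. If the masses form a stationary ergodic process, masses and springs can be made jointly stationary and ergodic. To see this, note that the pairs of sequences obeying Eq.~(\ref{res1}), or Eq.~(\ref{res2}), with masses in a fixed compact subinterval of $(0,\infty)$, form a shift-invariant set that is compact in the product topology. Take a typical mass sequence with its springs, average over translations, and pass to a weak limit. This gives a stationary law on that set with the prescribed law of the masses. Since the latter is ergodic, almost every ergodic component has the same mass marginal.

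Inside the windows, $(q_n,p_n)$ is bounded and bounded away from zero for every nontrivial solution. No solution is subordinate, so the spectrum in the interior of the windows is purely absolutely continuous \cite{KP92}.

Equation (\ref{rule}) with $x=0$ is the lattice version of the classical fact that a continuous medium of constant impedance does not reflect. On the lattice this local rule is not enough. For independent nonconstant masses it gives a nondeterministic chain, and Kotani's theorem then implies $\lambda>0$ at almost every frequency \cite{K84,S83,M86}. The nonlocal corrections $x$ are essential.

The relation to Eq.~(\ref{second}) can be seen at first order, where the backscattering amplitude is proportional to
\begin{equation}
\sum_n\left(\widetilde{\delta m}_n+e^{-i\mu}\widetilde{\delta k}_n\right)e^{2i\mu n}.
\label{born}
\end{equation}
The factor $e^{-i\mu}$ appears because the spring $k_n$ sits at $n-1/2$. Cancellation requires a complex cross-spectrum, which an even cross-correlator cannot provide. Moreover, $\mu$ and $\pi-\mu$ impose opposite conditions on the same Fourier component of the springs. This suggests that at most half of the band can be made transparent. We now prove such a bound without perturbation theory.

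\section{Maximal size of the windows}
\label{max}

In this section $(m_n,k_n)$ is any stationary ergodic chain, and $\lambda=0$ on an open set $\mathcal O$ of positive frequencies. In terms of $\psi_n=\sqrt{m_n}\,q_n$, Eq.~(\ref{modes}) reads $H\psi=\omega^2\psi$. The Jacobi matrix $H$ has diagonal entries $\alpha_n$ and off-diagonal entries $-\beta_n$, with
\begin{equation}
\alpha_n=\frac{k_n+k_{n+1}}{m_n},\qquad\beta_n=\frac{k_{n+1}}{\sqrt{m_nm_{n+1}}}.
\end{equation}
Its spectrum lies in a fixed interval $[0,E_+]$. The Green's function $\mathcal G_n(E)=[(H-E)^{-1}]_{nn}$ has the exponential representation \cite{Te00}
\begin{equation}
\mathcal G_n(E)=-\frac1E\exp\left[-\int_0^{E_+}\frac{\vartheta_n(E')}{E'-E}\,dE'\right],
\label{exp}
\end{equation}
where $\vartheta_n(E')=1-\pi^{-1}\arg\mathcal G_n(E'+i0)\in[0,1]$. This is a standard tool for reflectionless operators; see, e.g., Ref.~\cite{R11}.

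We use Kotani's theorem in the following form \cite{K84,S83,M86,Te00}. Almost surely, for almost every $\omega$ with $\lambda(\omega)=0$, the left and right Weyl solutions at $\omega^2+i0$ are linearly independent and can be normalized to be complex conjugates $\bar\psi$ and $\psi$. If their Wronskian has modulus one, then $\mathcal G_n(\omega^2+i0)=i|\psi_n|^2$.

Hence $\vartheta_n(\omega^2)=1/2$ almost everywhere on $\mathcal O$. By Eq.~(\ref{exp}), $|\psi_n|^2$ is bounded on compact subsets of $\mathcal O$, uniformly in $n$ and in the realization. The real and imaginary parts of $\psi$ form a bounded basis of solutions with a fixed Wronskian. Using continuity in $\omega$, we obtain for every compact $I\subset\mathcal O$
\begin{equation}
\|\Pi_{n,n'}(\omega)\|\le C,\qquad\omega\in I.
\label{bounded}
\end{equation}

Suppose first that $\mathcal O=(0,\omega_0)$. For $s>0$, Eq.~(\ref{exp}) gives
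\begin{equation}
\mathcal G_n(-s^2)\le\frac1{s\sqrt{s^2+\omega_0^2}}\le\frac1{s\omega_0}.
\label{up}
\end{equation}
On the other hand, the Cauchy--Schwarz inequality gives, for any nonzero square-summable real sequence $q$,
\begin{equation}
\mathcal G_n(-s^2)\ge\frac{m_nq_n^2}{\sum_jk_j(q_j-q_{j-1})^2+s^2\sum_jm_jq_j^2}.
\label{low}
\end{equation}

Let $Z_0=\sqrt{\langle m_n\rangle/\langle1/k_n\rangle}$ be the long-wave impedance. Take $q_j=e^{-sZ_0|X_j|}$, where $X_n=0$ and $X_j-X_{j-1}=1/k_j$. The first term in the denominator is at most $\int(\partial_Xe^{-sZ_0|X|})^2dX=sZ_0$. By the ergodic theorem, the second is $sZ_0[1+o(1)]$ as $s\to0$. Comparing Eqs.~(\ref{up}) and (\ref{low}), we find $m_n\le2Z_0/\omega_0$ almost surely.

\medskip\noindent
\textbf{Result 3.} \textit{Let a stationary ergodic chain have $\lambda=0$ on $(0,\omega_0)$, and let $m_+$ be the essential supremum of its masses. Then}
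\begin{equation}
\omega_0\le2Z_0/m_+.
\label{res3}
\end{equation}

The ordered chain attains equality. The chains of Result 1 have $Z_0=Z[1+O(\varepsilon)]$, so their window $cZ/m_+$ is optimal up to a universal factor.

We next count the modes in a general open set $\mathcal O$. Let $\nu$ be the normalized density of states in frequency. Assume that, for some $\rho$ and all $N$,
\begin{equation}
(m_1,\dots,m_N)\ \text{has a density bounded by}\ \rho^N.
\label{dens}
\end{equation}
This holds for independent masses with a common bounded density. The idea is to perturb the springs slightly. The perturbed chain is still almost transparent, and almost transparent chains occupy a very small volume in parameter space.

Fix $0<\nu_0<\nu(\mathcal O)$. Choose a finite union of compact intervals $I\subset\mathcal O$ whose interior has $\nu$-measure larger than $\nu_0$. Define
\begin{equation*}
1/k_n'=1/k_n+\varepsilon\delta_n,
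\end{equation*}
where the $\delta_n$ are uniform on $[-1,1]$ and independent of each other and of the chain. Primes refer to this perturbed chain.

Restrict it to the sites $1,\dots,N$, with $q_0=0$ and a free right end. Call its ordered eigenvalues $E_i$ and its normalized eigenvectors $\psi^{(i)}$, with $\psi^{(i)}_1>0$. The perturbation moves each eigenvalue by at most $C\varepsilon$. Hence, for small fixed $\varepsilon$, at least $\nu_0N$ eigenfrequencies lie in $I$ with probability tending to one as $N\to\infty$.

The matrix (\ref{T}) is affine in $1/k_n$. Therefore $U_n=\Pi_{n,1}^{-1}\Pi_{n,1}'$ obeys $U_n=(1+\varepsilon\delta_n\mathcal K_n)U_{n-1}$. Here $\mathcal K_n$ depends only on the unperturbed chain, and it is bounded on $I$ by Eq.~(\ref{bounded}). On averaging the squared Hilbert--Schmidt norm, the term linear in $\delta_n$ drops out. Thus
\begin{equation}
\left\langle\|\Pi_{N,1}'(\omega)\|_{\rm HS}^2\right\rangle\le Ce^{C\varepsilon^2N},\qquad\omega\in I.
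\label{mart}
\end{equation}

The squared norm is a nonnegative polynomial in $\omega$ of degree at most $6N$. By Markov's inequality for the derivative of a polynomial, its maximum on $I$ is at most $CN^2$ times its integral over $I$. It follows from Eq.~(\ref{mart}) that $\max_I\ln\|\Pi_{N,1}'\|\le C\varepsilon^2N$ with probability tending to one.

Put $r_i=\ln|\psi^{(i)}_N/\psi^{(i)}_1|$. For an eigenfrequency in $I$, the boundary conditions give $|p_1|\le C|q_1|$ and $|p_N|\le C|q_N|$. A unimodular $2\times2$ matrix and its inverse have equal norms, so $|r_i|\le\ln\|\Pi'_{N,1}\|+C$. Consequently, for large $N$, the event
\begin{equation}
|r_i|\le C\varepsilon^2N\quad\text{for at least $\nu_0N$ indices $i$}
\label{event}
\end{equation}
has probability at least $1/2$. For all the other indices, running the recursion (\ref{modes}) from either end gives $|r_i|\le CN$.

We now bound the volume of the set (\ref{event}) in the space of masses and springs, which range over a fixed compact box. The map
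\begin{multline*}
(m_N,k_N',m_{N-1},k_{N-1}',\dots,m_1,k_1')\\
\mapsto(m_N,\alpha_N',\ln\beta_{N-1}',\alpha_{N-1}',\dots,\ln\beta_1',\alpha_1'),
\end{multline*}
where $\alpha_N'=k_N'/m_N$, is triangular and one to one. Its diagonal derivatives are $1$, $1/m_n$ and $-1/(2m_n)$. It changes volumes by a factor between $C^{-N}$ and $C^N$.

A finite Jacobi matrix is determined by the $E_i$ and the unit vector $(\psi_1^{(i)})_i$. If $d\Omega$ is the surface element for that vector, the Jacobian formula of Ref.~\cite{DE02} is
\begin{equation*}
\prod_nd\alpha_n'\prod_nd\ln\beta_n'=\frac{d\Omega}{\prod_i\psi_1^{(i)}}\prod_idE_i.
\end{equation*}
By polar coordinates, the fraction equals $\prod_{i\ne i_0}d\ln(\psi_1^{(i)}/\psi_1^{(i_0)})$ for any index $i_0$. The residues of the corner entry of the resolvent give
\begin{equation*}
|\psi_1^{(i)}\psi_N^{(i)}|=\frac{\prod_n\beta_n'}{\prod_{j\ne i}|E_i-E_j|}.
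\end{equation*}
So $r_i-r_{i_0}$ equals $-2\ln(\psi_1^{(i)}/\psi_1^{(i_0)})$ plus a function of the eigenvalues. The $E_i$ and the $r_i-r_{i_0}$ are therefore coordinates, with volume element
\begin{equation}
2^{1-N}\prod_idE_i\prod_{i\ne i_0}d(r_i-r_{i_0}).
\end{equation}

There are at most $2^N$ ways to choose $N_0=\lceil\nu_0N\rceil$ indices in (\ref{event}), and we take $i_0$ among them. The ordered eigenvalues fill a volume at most $C^N/N!$. The volume of (\ref{event}) is thus at most
\begin{equation*}
\frac{C^N}{N!}(\varepsilon^2N)^{N_0-1}N^{N-N_0}\le C^N\varepsilon^{2\nu_0N-2}.
\end{equation*}

Given the unperturbed chain, the springs $k_1',\dots,k_N'$ have a density at most $(C/\varepsilon)^N$. By (\ref{dens}), the joint density of the masses and these springs is at most $(C\rho/\varepsilon)^N$. Hence
\begin{equation*}
1/2\le C^N\varepsilon^{(2\nu_0-1)N-2}.
\end{equation*}
Letting $N\to\infty$ gives $1\le C\varepsilon^{2\nu_0-1}$. Since $\varepsilon$ is arbitrarily small, $\nu_0\le1/2$.

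\medskip\noindent
\textbf{Result 4.} \textit{Let the masses of a stationary ergodic chain satisfy (\ref{dens}). Whatever the springs and the disorder strength, any open set $\mathcal O$ on which $\lambda=0$ obeys}
\begin{equation}
\nu(\mathcal O)\le1/2.
\label{res4}
\end{equation}

The constant $1/2$ is sharp. Take independent masses uniform on $[M(1-\varepsilon),M(1+\varepsilon)]$, and apply Result 2 with $\mathcal S=[0,\mu_0]$. The operator $H$ is then within $O(\varepsilon)$ of that of the ordered chain. As $\varepsilon\to0$, the fraction of modes in the window tends to $\mu_0/\pi$, which can be arbitrarily close to $1/2$.

\section{Thermal conductivity}
\label{heat}

Attach the sites $1,\dots,N$ to two oscillator baths with frequency band $(0,\omega_b)$ and temperature difference $\Delta T$. In the classical regime \cite{D08},
\begin{equation}
\kappa=\frac{NJ}{\Delta T},\qquad
J=\frac{k_B\Delta T}{2\pi}\int_0^{\omega_b}\mathcal T(\omega)\,d\omega,
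\end{equation}
where $\mathcal T\le1$ is the transmission coefficient. The baths enter through self-energies $\Sigma_L(\omega)$ and $\Sigma_R(\omega)$, in which we include the contact springs. For both free and fixed boundary conditions, they are continuous and have nonzero imaginary parts inside the band.

Let $q_n$ solve Eq.~(\ref{modes}) with $q_1=1$ and $f_1=\Sigma_L$. The corner entry of the Green's function of the open chain is $1/(f_{N+1}+\Sigma_Rq_N)$, so
\begin{equation}
\mathcal T(\omega)=\frac{4\,{\rm Im}\Sigma_L\,{\rm Im}\Sigma_R}{|f_{N+1}+\Sigma_Rq_N|^2}.
\end{equation}
Take a compact interval of positive frequencies inside both the transparent window and the band of the baths. On it, Eq.~(\ref{res1}) or (\ref{res2}) bounds the denominator uniformly in $N$. Therefore
\begin{equation}
c_1N\le\kappa\le c_2N\qquad\text{for all }N\ge2,
\label{kappa}
\end{equation}
with $c_1,c_2>0$ independent of $N$ and of the realization.

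The chains of Result 2 also transmit almost perfectly between ordered leads of masses $M$ and springs $K$, with contact springs $K$. In that case $\mathcal T=4/(2+\|\Gamma^{-1}\Pi\Gamma\|_{\rm HS}^2)$, where $\Pi$ includes the two contact bonds. Each contact contributes a rotation up to $O(\varepsilon)$. The singular values of $\Gamma^{-1}\Pi\Gamma$ are then $1+O(\varepsilon)$ and have product one, so
\begin{equation}
\mathcal T\ge1-C\varepsilon^2\qquad\text{for all $N$ and all $\mu\in\mathcal S$}.
\end{equation}

In Ref.~\cite{HM23}, the law $\kappa\sim N$ holds only over a finite range of lengths, and the largest asymptotic exponents predicted are $3/4$ for free and $1/4$ for fixed boundary conditions. The scaling law of Ref.~\cite{H26} gives at most $\kappa\sim N^{1/2}$ for independent masses and weak spring disorder. Result 2 and Eq.~(\ref{kappa}) show that this law, which rests on Eq.~(\ref{second}), does not extend to general cross-correlations.

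\section{Conclusion}
\label{con}

Correlating the springs with the masses is enough to produce exact transparent windows and ballistic heat conduction. The masses may be independent and of any contrast. The largest low-frequency window is of order $Z/m_+$, by Eqs.~(\ref{res1}) and (\ref{res3}). For independent masses with a bounded density, transparent windows contain at most one half of the modes, and this fraction is approached at weak disorder.

We have not computed the best constant $c$, nor proved that the modes outside the windows are localized. The springs are given by a convergent iteration rather than by a closed formula. If they are realized with independent centered errors of size $\varepsilon$ in $1/k_n$, the argument leading to Eq.~(\ref{mart}) shows that $L_{\rm loc}$ is still at least of order $\varepsilon^{-2}$ inside the windows, even for strong mass disorder.

\appendix
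\section{}

Here we solve Eq.~(\ref{hom}). Let $1\le s-d<s\le2$. Assume that the $\varphi_n$ are real and odd, that $a_n$ and $b_n$ have real Fourier coefficients, and that
\begin{equation*}
\|\varphi_n\|_s\le\varepsilon_*,\quad\|a_n-1\|_s\le\varepsilon_*,\quad\|b_n\|_s\le\eta.
\end{equation*}
The universal constant $\varepsilon_*\le1/24$ is fixed below.

We first need a bound on exponentials, related to the composition estimates of Ref.~\cite{BRS03}. If $\varphi$ is real, $1\le s\le2$, $\|\varphi\|_s\le\tau$ and $p$ is an integer, then
\begin{equation}
\|z^pe^{i\varphi}\|_s\le3(1+\ell)^2e^{s\sqrt\ell},\qquad\ell=|p|+6\tau.
\label{chirp}
\end{equation}
The case $\tau=0$ is immediate. Otherwise write $\varphi=\varphi_<+\varphi_>$, where $\varphi_<$ contains the harmonics $|j|\le\ell/4$, and put $v=s/\sqrt\ell$.

For these harmonics $v|j|\le s\sqrt{|j|}/2$. Using $\sinh u\le ue^u$ and $|j|e^{-\sqrt{|j|}/2}\le3$, we get
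\begin{equation*}
|{\rm Im}\,\varphi_<(t\pm iv)|\le\sum_{|j|\le\ell/4}|\hat\varphi(j)|\sinh(v|j|)\le3\tau v.
\end{equation*}
Shifting the contour, the $j$th Fourier coefficient of $e^{i\varphi_<}$ is bounded by $e^{3\tau v-v|j|}$. Concavity gives $s\sqrt{|p|+|j|}\le s\sqrt\ell+v(|j|-6\tau)/2$. Thus
\begin{equation*}
\|z^pe^{i\varphi_<}\|_s\le e^{s\sqrt\ell}\sum_je^{-v|j|/2}\le(1+4\sqrt\ell)e^{s\sqrt\ell},
\end{equation*}
and $1+4\sqrt\ell\le3(1+\ell)$.

For the high harmonics, $\|\varphi_>\|_{s/2}\le(\ell/6)e^{-\sqrt\ell/4}\le3/2$. If $|j_1|$ is the largest of $|j_1|,\dots,|j_k|$, then
\begin{equation*}
\sqrt{|j_1+\dots+j_k|}\le\sqrt{|j_1|}+\tfrac12\sum_{i>1}\sqrt{|j_i|}.
\end{equation*}
Hence $\|\varphi_>^k\|_s\le k\tau(3/2)^{k-1}$, and $\|e^{i\varphi_>}\|_s\le1+e^{3/2}\tau\le1+\ell$. Multiplying the two bounds proves Eq.~(\ref{chirp}).

We now construct an approximate solution of Eq.~(\ref{hom}) and iterate it, as in the reconstruction of functions from irregular samples \cite{FG92}. The approximation moves the $j$th harmonic of $b_p$ to the site $p+j$.

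Define $e_n$ by $e_0=1$ and $e_{n+1}=ze^{i\varphi_n}e_n$, and put $\gamma_{p,j}=z^je_p/e_{p+j}$. Then $\gamma_{p,j}=e^{i\varphi}$ for a real odd $\varphi$ with $\|\varphi\|_s\le\varepsilon_*|j|$. Set
\begin{align*}
\xi_n&=\sum_j\hat b_{n-j}(j),\\
y_n&=\sum_{p,j}\left(\mathbf 1_{p<n}-\mathbf 1_{p+j<n}\right)\hat b_p(j)\,z^j\frac{e_p}{e_n}.
\end{align*}
Since $|\hat b_p(j)|\le\eta e^{-s\sqrt{|j|}}$, we have $|\xi_n|\le C\eta$.

For each $j$, only $|j|$ values of $p$ contribute to $y_n$, and for them $l=n-p$ lies between $0$ and $j$. Moreover, $z^je_p/e_n=z^{j-l}\gamma_{p,l}$ and $|j-l|+6\varepsilon_*|l|\le|j|$. Equation (\ref{chirp}), used with $s-d$, gives
\begin{equation*}
\|y_n\|_{s-d}\le3\eta\sum_j(1+|j|)^3e^{-d\sqrt{|j|}}\le Cd^{-8}\eta.
\end{equation*}

In the difference $y_{n+1}e_{n+1}-y_ne_n$, only the terms with $p=n$ or $p+j=n$ survive. Dividing by $e_n$, we obtain
\begin{equation*}
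b_n=\xi_na_n+ze^{i\varphi_n}y_{n+1}-y_n+b_n^{(1)},
\end{equation*}
with the remainder
\begin{equation*}
b_n^{(1)}=\sum_j\hat b_{n-j}(j)\,(\gamma_{n-j,j}-a_n).
\end{equation*}
Its norm is at most $\eta\sum_je^{-s\sqrt{|j|}}\|\gamma_{n-j,j}-a_n\|_s$. By submultiplicativity, the $j$th term of this sum is at most
\begin{equation*}
e^{-\sqrt{|j|}}\left(e^{\varepsilon_*|j|}-1+\varepsilon_*\right),
\end{equation*}
which tends to zero with $\varepsilon_*$. By Eq.~(\ref{chirp}) with $\ell\le|j|/4$, it is also at most $5(1+|j|)^2e^{-\sqrt{|j|}/2}$, which is summable.

Neither bound depends on $n$ or $s$. By dominated convergence, we can fix a universal $\varepsilon_*$ for which $\|b_n^{(1)}\|_s\le\eta/2$. The remainder is thus halved in the original norm $\|\cdot\|_s$.

Repeating the construction on the successive remainders and summing the geometric series solves Eq.~(\ref{hom}) with the bounds (\ref{est}). All functions involved have real Fourier coefficients, so the $\xi_n$ are real and $y_n(-t)=\overline{y_n(t)}$, as required.

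\end{document}
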